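# Weak order four, and no higher, for derivative-free SDE methods with a dimension-independent number of stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Mattingly gave a method of weak order two for SDEs whose noise acts in fixed directions at non-vanishing rates. It produces a single path, uses neither derivatives nor iterated integrals, and evaluates each coefficient a fixed number of times per step. We construct a method with the same properties that has weak order four for every Itô SDE with bounded smooth coefficients. No structural, commutativity or non-degeneracy assumption is needed. We also prove that no Runge–Kutta type method with a bounded number of drift evaluations has weak order five for all such equations.

## 1. Introduction

Consider the Itô equation
$$dX=b(X)\,dt+\sum_{k=1}^M g_k(X)\,dW_k,\qquad X\in\mathbb R^d. \tag{1}$$
Let $C^m$ be the space of bounded functions with bounded continuous derivatives up to order $m$, with norm $\|\cdot\|_m$. Put $\mathcal P_tf(x)=\mathbb E_xf(X_t)$. For a one-step method $(Y_n)$ with step $h$, put $P_hf(x)=\mathbb E_xf(Y_1)$. The method has *weak order $p$* if $P_hf-\mathcal P_hf=O(h^{p+1})$ for smooth $f$.

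Anderson and Mattingly [1] treat $g_k=\sigma_k\nu_k$, with constant vectors $\nu_k$, with $b,\sigma_k\in C^6$, and with $\inf\sigma_k>0$. For their weak trapezoidal method they prove $\|P_h-\mathcal P_h\|_{6\to0}\le Ch^3$, and hence a global error $O(h^2)$.

Their method produces one unweighted path and uses no derivatives or iterated integrals. The number of evaluations of each coefficient per step is independent of $d$ and $M$. Call a method with these properties *dimension-free*. We determine the highest order that a dimension-free Runge–Kutta type method can have for (1).

### Previous results

To my knowledge, the best order previously known for a dimension-free method is **two**, both for (1) and for the full class of [1].

* Order two for general noise is due to Rößler [2] and, through ODE flows, to Ninomiya–Victoir [3] and Ninomiya–Ninomiya [4]. Busnot Laurent, Debrabant and Kværnø [5] recently reached order two with the optimal number of evaluations.
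* Order three is known under extra structure, such as additive noise [6] or a commutation condition [7]. The weak Simpson method [8] has order one in general and order three under additional assumptions.
* Cubature on Wiener space gives every order for each fixed $M$ [9, 10]. Degree-seven formulas in terms of Lie brackets are known for all $M$ [11]. These results do not bound the number of evaluations of each coefficient independently of $M$.
* Extrapolation and random grids [12, 13] give every order, but use signed combinations of paths.
* Uniformly elliptic equations can be sampled exactly by rejection [14]. The bound on the expected cost depends on the dimension and the ellipticity constants.

### New results

**Theorem 1 (order four).** There are an absolute constant $s$ and one explicit stochastic Runge–Kutta method, given in Section 4, with the following properties for all $d$ and $M$.

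1. A step uses at most $s$ evaluations of $b$ and of each $g_k$, at most $sM$ standard Gaussian variables, and $O(dM)$ arithmetic operations.
2. Let $p\in\{1,2,3,4\}$ and $b,g_1,\dots,g_M\in C^{2p+2}$. Then for $0<h\le1$,
$$\|P_h-\mathcal P_h\|_{2p+2\to0}\le Ch^{p+1},\qquad \sup_{nh\le T}\|P_h^n-\mathcal P_{nh}\|_{2p+2\to0}\le C(T)\,h^p .$$

As in [1], the error constants depend on the equation. The case $p=2$ gives the estimates of [1] without fixed directions or non-degeneracy. The case $p=4$ doubles the order.

For the converse, define a *span method* as follows. In each step it evaluates $b$ and the $g_k$ at finitely many points, and its increment is a linear combination of the vectors obtained. The points and the coefficients may be random, may be chosen adaptively, and may depend on $h$ and on the equation. This class contains all explicit and implicit stochastic Runge–Kutta methods in the sense of [5], the method of [1], and ours.

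**Theorem 2 (order five is impossible).** For every integer $s$ there is an equation (1) with $C_c^\infty$ coefficients and $X_0=0$ with the following property. No span method that uses on average at most $s$ evaluations of $b$ per step satisfies
$$\mathbb Ef(Y_1)-\mathbb Ef(X_h)=o(h^5)\quad\text{for all } f\in C_c^\infty. \tag{2}$$
The number of evaluations of the $g_k$ is unrestricted.

Theorem 1 rests on an algebraic identity. Let $v_0,\dots,v_M$ be non-commuting letters, where $v_0$ has degree 2 and the others have degree 1.

**Theorem 3.** There are an integer $N$, real numbers $t_1,\dots,t_N$ and an $N\times N$ covariance matrix $R$ with the following property. For every $M$, if $\xi_1,\dots,\xi_M$ are independent $\mathcal N(0,R)$ vectors and $Z_a=t_av_0+\sum_k\xi_{ka}v_k$, then
$$\mathbb E\big[e^{Z_1}\cdots e^{Z_N}\big]=\exp\Big(v_0+\tfrac12\sum_kv_k^2\Big)\quad\text{in all degrees}\le9. \tag{3}$$

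This system of equations, and the idea of combining it with an ODE solver, are due to Ninomiya and Ninomiya [4]. They solved it through degree 5 with $N=2$, and noted that degree 7 has no solution with $N=3$.

Our $N$ comes from a finite construction but is large, and we make no claim of efficiency at practical step sizes. Theorem 2 concerns general equations (1). It does not exclude higher order within the class of [1].

## 2. Reduction of Theorem 3 to a problem about tensors

Tensor norms $|\cdot|$ are Hilbert–Schmidt norms. *Equivariant* means commuting with permutations of tensor slots.

### 2.1 Lie elements

Let $H$ be a Euclidean space. Consider the tensor algebra over $H\oplus\mathbb R\tau$, with $\deg H=1$ and $\deg\tau=2$, truncated above degree 8. An element has one *coefficient tensor* for each *pattern*, that is, for each word in the symbols $\bullet$ and $\tau$. A pattern with $r$ bullets gives a tensor in $H^{\otimes r}$. Its *order* is $r$ and its *degree* is $r+2\#\tau$.

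We use three standard facts; see [15, Ch. 1 and 3] and [16, Thm. 7.28].

* **(L1)** An element is a Lie element if and only if it satisfies a fixed system of linear relations among permuted coefficient tensors of equal order and degree. The system does not depend on $H$ (Dynkin–Specht–Wever).
* **(L2)** If $\ell$ is a Lie element, any tensor product of its coefficient tensors is a fixed linear combination of permuted coefficient tensors of $e^\ell$, of the same total order and degree (shuffle identity).
* **(L3)** If $\ell$ is a Lie element, then $e^\ell$ is a finite product of exponentials of elements of $H\oplus\mathbb R\tau$ (Chow).

### 2.2 Families and networks

Let $G_1,\dots,G_M$ be independent isonormal Gaussian processes on a real Hilbert space $\mathcal H$. Let $I_{i_1\dots i_m}$ be the multiple Wiener–Itô integral on $\mathcal H^{\otimes m}$. It sends $x_1\otimes\dots\otimes x_m$ to the Wick product of $G_{i_1}(x_1),\dots,G_{i_m}(x_m)$.

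A *family* of order $r$ is a list $\mathbf x=(x_\rho)$, indexed by the sets $\rho$ of disjoint pairs in $\{1,\dots,r\}$. The *kernel* $x_\rho$ is a tensor over $\mathcal H$ whose slots are the unpaired elements. A family defines a random tensor over $\mathbb R^M$:
$$\Gamma(\mathbf x)_{i_1\dots i_r}=\sum_\rho\ \prod_{\{a,b\}\in\rho}\delta_{i_ai_b}\ I_{(i_c)_{c\text{ unpaired}}}(x_\rho).$$
Permutations act on families by relabelling, and $\Gamma$ is equivariant.

Each family below has a degree, which we also assign to all its kernels. A *network* is a tensor product of kernels in which some pairs of slots are contracted, **never two slots of the same factor**. Its degree is the sum of the degrees of its factors. Its order is the number of remaining slots, and it is *closed* if none remain.

We need three facts about $\Gamma$. For the last two see [17, Ch. 3 and 7].

* **(G1)** If $\Gamma(\mathbf x)=0$ for all $M$, then $\mathbf x=0$. To see this, choose indices that coincide exactly on the pairs of $\rho$. The chaos component of order $r-2|\rho|$ then has $L^2$ norm $|x_\rho|$.
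* **(G2)** Suppose $\dim\mathcal H<\infty$ and $x_\rho=\operatorname{tr}_\rho x$, the contraction of a single tensor $x$ along $\rho$. Then $\Gamma(\mathbf x)_{i_1\dots i_r}=\langle x,G_{i_1}\otimes\dots\otimes G_{i_r}\rangle$ (Wick's theorem).
* **(G3)** The expectation of a product of entries of $\Gamma(\mathbf x^1),\dots,\Gamma(\mathbf x^m)$ is a sum of closed networks, each containing one kernel from each family. Which networks occur depends only on the orders and the indices (diagram formula).

### 2.3 The Brownian families

Take $\mathcal H=L^2[0,1]$, and identify $\tau$ with $v_0$. Let $S$ be the Stratonovich signature of $(t,W_t)$ on $[0,1]$, and let $\ell=\log S$. Then $\ell$ is a Lie element and $\mathbb ES=\exp(v_0+\frac12\sum v_k^2)$; see [9].

By the Stratonovich–Itô conversion formula [18, §5.2], each coefficient tensor of $S$ equals $\Gamma$ of the following family. The kernel at $\rho$ vanishes unless every pair of $\rho$ consists of bullets adjacent in the pattern. In that case, replace each pair by $\tau$, take the indicator of the ordered simplex, integrate out all $\tau$-variables, and multiply by $2^{-|\rho|}$.

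By (L2), each coefficient tensor of $\ell$ is also $\Gamma$ of a family that does not depend on $M$. Call these the *Brownian families*. By (G1) they satisfy the relations (L1).

**Proposition 4.** There are a finite-dimensional space $H$ and a Lie element $\ell'$ over $H$ with the following property. Replace each Brownian kernel $x_\rho$ by $\operatorname{tr}_\rho x'$, where $x'$ is the corresponding coefficient tensor of $\ell'$. Then every closed network of degree at most 8 keeps its value.

*Proof of Theorem 3 from Proposition 4.* Let $G_1,\dots,G_M$ be independent standard Gaussian vectors in $H$. The assignments $\tau\mapsto v_0$ and $u\mapsto\sum_k\langle u,G_k\rangle v_k$ define a graded algebra homomorphism $\mathcal G$.

By (G2), (G3) and the proposition, the coefficients of $\mathcal G\ell'$ and those of $\ell$ have the same mixed moments of total degree at most 8. Hence $\mathbb E\,\mathcal G(e^{\ell'})=\mathbb ES$ through degree 8.

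By (L3), $e^{\ell'}=\prod_{a=1}^Ne^{t_a\tau+u_a}$ for some $t_a\in\mathbb R$ and $u_a\in H$. Put $R_{ab}=\langle u_a,u_b\rangle$ and $\xi_{ka}=\langle u_a,G_k\rangle$. This gives (3) through degree 8. Words of degree 9 contain an odd number of noise letters, so both sides of (3) vanish in that degree. ∎

## 3. Proof of Proposition 4

We build $\ell'$ degree by degree, enlarging $H$ orthogonally as needed. For a network $C$ of Brownian kernels, $C'$ denotes the same network after the replacement. Tensors of order two are also read as matrices.

### Step 1: degrees at most 3

**The Brownian kernels.** Define
$$e(s)=1,\qquad J(s,t)=\tfrac12\operatorname{sgn}(t-s),\qquad j(s)=(Je)(s)=\tfrac12-s,$$
$$K(s,t,u)=J(s,t)J(t,u)+\tfrac1{12}.$$
The shuffle identity gives $\ell_{ab}=\frac12(S_{ab}-S_{ba})$ and
$$\ell_{abc}=\tfrac13(S_{abc}+S_{cba})-\tfrac16(S_{acb}+S_{bac}+S_{bca}+S_{cab}).$$
So the Brownian kernels of degree at most 3 are:

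| pattern | kernel at $\rho=\emptyset$ | other kernels |
|---|---|---|
| $\bullet$ | $e$ | |
| $\tau$ | $1$ | |
| $\bullet\bullet$ | $J$ | $0$ |
| $\bullet\tau$ and $\tau\bullet$ | $j$ and $-j$ | |
| $\bullet\bullet\bullet$ | $K$ | $e/12$ at the pairs $12$ and $23$; $-e/6$ at $13$ |

Put
$$D=J^2+\tfrac1{12}e\otimes e=\tfrac12|t-s|-\tfrac16,\qquad A=\tfrac14\operatorname{sgn}(t-s)(1-s-t).$$
Direct integration gives
$$K(\cdot,e,\cdot)=D,\qquad K(\cdot,\cdot,e)=-\tfrac12D+A,\qquad K(e,\cdot,\cdot)=-\tfrac12D-A, \tag{4}$$
$$|e|^2=1,\quad|j|^2=\tfrac1{12},\quad|J|^2=\tfrac14,\quad|J^2|^2=\tfrac1{48},\quad|A|^2=\tfrac1{96}, \tag{5}$$
$$|K|^2=\tfrac1{18},\qquad\langle K,J\otimes j\rangle=-\tfrac1{48}. \tag{6}$$

**The finite model.** Let $E=\mathbb R^{12}$, with orthonormal basis $\omega_0,\dots,\omega_{11}$. Write $[x,y]=x\otimes y-y\otimes x$. Set $e'=\omega_0$ and
$$J'=\frac{[\omega_1,\omega_0]}{\sqrt{12}}+\frac{[\omega_2,\omega_1]}{\sqrt{60}}+c_+[\omega_3,\omega_4]+c_-[\omega_5,\omega_6],\qquad c_\pm^2=\frac{1\pm3^{-1/2}}{80}.$$
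Put $j'=J'e'=\omega_1/\sqrt{12}$ and $D'=J'^2+\frac1{12}e'\otimes e'$. Then $q:=D'e'=\omega_2/\sqrt{720}$. Set
$$A'=\tfrac32[q,e']+[\omega_7,\omega_8]/\sqrt{480}.$$
The primed tensors satisfy (5), because
$$|J'|^2=2\big(\tfrac1{12}+\tfrac1{60}+\tfrac1{40}\big),\qquad|J'^2|^2=2\big(\tfrac1{100}+\tfrac1{2400}\big),\qquad|A'|^2=\tfrac1{160}+\tfrac1{240}.$$

Let $K_1$ be the tensor of order three that vanishes when all three arguments are orthogonal to $e'$, and that satisfies (4) with primes. These prescriptions are compatible. Since $A'e'=\frac32q$, they all give
$$K_1(\cdot,e',e')=K_1(e',e',\cdot)=q,\qquad K_1(e',\cdot,e')=-2q,\qquad K_1(e',e',e')=0.$$
A tensor of order three is a Lie element exactly when it is symmetric in slots 1 and 3 and has zero cyclic sum. By (4), $K_1$ has both properties.

Put $J_0=J'-[j',e']$. This matrix annihilates $e'$, and it satisfies $|J_0|^2=\frac1{12}$ and $J_0j'=q$. Define
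$$K_2=[j',J_0],\qquad K_3=[\omega_9,[\omega_{10},\omega_{11}]]/\sqrt{720},\qquad K'=K_1+K_2+K_3.$$
The three summands are mutually orthogonal Lie elements, with the following values.

| | squared norm | inner product with $J'\otimes j'$ | $\operatorname{tr}_{12}$ |
|---|---|---|---|
| $K_1$ | $1/30$ | $-1/80$ | $e'/12+q$ |
| $K_2$ | $1/60$ | $-1/120$ | $-q$ |
| $K_3$ | $1/180$ | $0$ | $0$ |

Here are the computations for the first row. Each matrix in (4) has squared norm $\frac1{72}$, so inclusion–exclusion gives $|K_1|^2=\frac3{72}-6|q|^2$. Next, $\langle K_1,J'\otimes j'\rangle=\frac32D'(j',j')=-\frac32|J'j'|^2$, and $|J'j'|^2=\frac1{120}$. The $e'$-component of the trace is $-\frac12\operatorname{tr}D'=\frac1{12}$. The second row uses $|J_0|^2|j'|^2+|J_0j'|^2=\frac1{120}$.

Since $K_2$ and $K_3$ vanish on $e'$ in every slot, $K'$ satisfies (4). By the table it satisfies (6) and $\operatorname{tr}_{12}K'=e'/12$. The Lie symmetries then give $\operatorname{tr}_{23}K'=e'/12$ and $\operatorname{tr}_{13}K'=-e'/6$. Through degree 3 we take
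$$\ell'=e'+\tau+J'+[j',\tau]+K'.$$

Let $\mathcal F$ be the space of kernels on $[0,1]^2$ that are affine on each side of the diagonal. It has the basis
$$e\otimes e,\quad e\otimes j,\quad j\otimes e,\quad J,\quad J^2,\quad A.$$
Let $\iota:\mathcal F\to E^{\otimes2}$ be the linear map sending each basis element to its primed version. The symmetric part of any $y\in\mathcal F$ is continuous. Let $\operatorname{Tr}y$ be its integral along the diagonal.

**Lemma 5.** Consider networks of kernels of degree at most 3.

(a) The map $\iota$ is an equivariant isometry, and $\operatorname{tr}\iota y=\operatorname{Tr}y$.

(b) Every such network $C$ of order 2 and degree at most 4 lies in $\mathcal F$, and $C'=\iota C$.

(c) Every such closed network of degree at most 8 satisfies $C'=C$.

*Proof.* (a) The Gram matrix of the first five basis elements is determined by (5) and the antisymmetry of $J$.

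The kernel $A$ is orthogonal to all five. Indeed, it is antisymmetric, and it is even under $(s,t)\mapsto(1-s,1-t)$, whereas $J$, $e\otimes j$ and $j\otimes e$ are odd. The matrix $A'$ is orthogonal to the five primed elements by inspection, and $|A'|=|A|$. The traces of the six basis elements are $1,0,0,0,-\frac14,0$ on both sides.

For (b) and (c), the table of kernels shows that it suffices to treat networks in $e$, $J$ and $K$.

(b) Up to sign, transposition and a factor $|e|^2$, the network is one of $e\otimes e$, $J$, $e\otimes j$, $J^2$, or a contraction in (4).

(c) We may assume that the network is connected. There are four cases.

* *There is no $K$.* Up to sign, the network is $\langle e,J^me\rangle$ with $m\le3$, or $\operatorname{tr}J^m$ with $2\le m\le4$. It vanishes for odd $m$, and otherwise is determined by (5).
* *Some $K$ is contracted with an $e$.* The network is an inner product of two networks as in (b), so (a) applies.
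* *There is one $K$, not contracted with an $e$.* At most two $J$'s are available, and they must occupy its three slots. So the network is $\pm\langle\sigma K,J\otimes j\rangle$ for a permutation $\sigma$.
* *There are two $K$'s, neither contracted with an $e$.* The network is $\langle K,\sigma K\rangle$, possibly with a $J$ inserted in one of the three contractions.

To handle the last two cases, note that the permutations of $K$ are three tensors $K^{(1)},K^{(2)},K^{(3)}$, labelled by the position of the middle slot. Their sum is zero. Hence $\langle K^{(a)},K^{(b)}\rangle=-\frac12|K|^2$ for $a\ne b$.

Moreover, $K^{(3)}$ is symmetric in slots 1 and 2, and $K^{(1)}-K^{(2)}$ is antisymmetric in them. So $\langle K^{(3)},J\otimes j\rangle=0$, and (6) determines every $\langle\sigma K,J\otimes j\rangle$.

These two tensors span all permutations of $K$. Contracting one with the other along slots 1 and 2 gives zero. Contracting either with itself gives a symmetric matrix. Since $J$ is antisymmetric, the network with an inserted $J$ vanishes. All of this applies equally to $K'$. ∎

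### Step 2: degree 4

Every Brownian kernel $x_\rho$ of degree 4 and order 2 lies in $\mathcal F$, and
$$\operatorname{Tr}x_\rho=x_{\bar\rho}, \tag{7}$$
where $\bar\rho$ is $\rho$ together with the pair of remaining slots.

By linearity it suffices to check this for the families of $S$. The patterns $\tau\bullet\bullet$, $\bullet\tau\bullet$, $\bullet\bullet\tau$ have kernels $s1_{s<t}$, $(t-s)1_{s<t}$, $(1-t)1_{s<t}$. For these, both sides of (7) equal $\frac14,0,\frac14$ respectively. For $\bullet\bullet\bullet\bullet$, the pairs $12,23,34$ give one half of these three cases. For the other pairs both sides vanish.

For the patterns with one $\tau$, put $x'=\iota x_\emptyset$. By Lemma 5(a) and (7), this preserves (L1) and the scalar kernels. The coefficient of $\tau\tau$ is zero.

It remains to treat the family $\mathbf Q$ of the pattern $\bullet\bullet\bullet\bullet$. Let $\mathcal U$ be the span of its permutations. Let $\mathcal D\subset\mathcal H^{\otimes4}$ be the span of all permutations of
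$$e^{\otimes4},\qquad e\otimes e\otimes J,\qquad J\otimes J,\qquad e\otimes K.$$
By Lemma 5(c), $C\mapsto C'$ extends to an equivariant isometry $\kappa:\mathcal D\to E^{\otimes4}$. For $\mathbf x\in\mathcal U$ write $x_\emptyset=x^\parallel+x^\perp$, with $x^\parallel\in\mathcal D$ and $x^\perp\perp\mathcal D$.

**Lemma 6.** The map $\mathbf x\mapsto x^\perp$ is injective on $\mathcal U$.

*Proof.* For a Lie element $\lambda$, write $\lambda^{(r)}$ for its coefficient tensor with $r$ bullets and no $\tau$. Let $\mathbf x=\alpha\mathbf Q$, where $\alpha$ is a linear combination of permutations, and suppose $x_\emptyset\in\mathcal D$.

Entries with distinct indices involve only the kernels at $\rho=\emptyset$. So for $M=4$ we have $(\alpha\ell^{(4)})_{1234}=F(\ell)$ almost surely. Here $F$ is a linear combination of products of entries of $\ell^{(1)},\ell^{(2)},\ell^{(3)}$, with each index occurring once in each product.

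By (L2) there are constants $c_\sigma$ such that, for every Lie element $\lambda$,
$$(\alpha\lambda^{(4)})_{1234}-F(\lambda)=\sum_{\sigma\in\mathfrak S_4}c_\sigma\,(e^\lambda)_{\sigma(1)\dots\sigma(4)}.$$
The 24 Brownian integrals $S_{\sigma(1)\dots\sigma(4)}$ are nonzero and orthogonal. Taking $\lambda=\ell$ therefore shows that all $c_\sigma$ vanish.

Now take $\lambda=\lambda^{(4)}$. We get $(\alpha\lambda)_{1234}=0$ for every Lie tensor of order four over $\mathbb R^4$. Linear maps $\mathbb R^M\to\mathbb R^4$ preserve Lie tensors, so $\alpha\lambda=0$ for every Lie tensor of order four over any $\mathbb R^M$. Thus $\Gamma(\mathbf x)=\alpha\ell^{(4)}=0$, and (G1) gives $\mathbf x=0$. ∎

We start from $\kappa x^\parallel$. We correct its traces with a tensor of small norm, and then use Lemma 6 to restore the inner products.

**Correcting the traces.** For $\mathbf x\in\mathcal U$ and each of the six pairs $\rho$, put
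$$y_\rho=\iota x_\rho-\operatorname{tr}_\rho\kappa x^\parallel\in E^{\otimes2}.$$
By (7), $\operatorname{tr}y_\rho$ depends only on the complete pairing $\pi=\bar\rho$. Call it $\theta_\pi$.

Add a new orthogonal summand $\mathbb R^n$, with $n\ge2$ and identity tensor $\mathbb I$. Let $\mathbb I_\rho$ denote $\mathbb I$ placed in the slots $\rho$. Let $\mathbb I_\pi$ denote $\mathbb I\otimes\mathbb I$ placed according to $\pi$. Define
$$\Xi_n\mathbf x=\frac1n\sum_\rho\mathbb I_\rho\otimes y_\rho-\sum_\pi c_\pi\mathbb I_\pi,\qquad\text{where}\quad nc_\pi+\sum_{\pi'\ne\pi}c_{\pi'}=\frac{\theta_\pi}n .$$
This $3\times3$ system has a unique solution, and $c_\pi=O(n^{-2})$. So $\Xi_n$ is linear and equivariant, it has norm $O(n^{-1/2})$, and its range is orthogonal to $E^{\otimes4}$. With $\pi=\bar\rho$,
$$\operatorname{tr}_\rho\Xi_n\mathbf x=y_\rho+\Big(\frac{\theta_\pi}n-nc_\pi-\sum_{\pi'\ne\pi}c_{\pi'}\Big)\mathbb I=y_\rho .$$

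**Restoring the inner products.** By Lemma 6 we can fix $n$ so large that the permutation-invariant form
$$B(\mathbf x,\mathbf z)=\langle x^\perp,z^\perp\rangle-\langle\Xi_n\mathbf x,\Xi_n\mathbf z\rangle$$
is positive definite on the finite-dimensional space $\mathcal U$. Choose a $B$-orthonormal basis $(\mathbf u_a)$ of $\mathcal U$. Add new orthonormal vectors $\zeta_{a1},\dots,\zeta_{a4}$ for each $a$, and set
$$\Omega\mathbf x=\frac1{\sqrt{24}}\sum_a\sum_{\sigma\in\mathfrak S_4}B(\mathbf x,\sigma\mathbf u_a)\ \sigma(\zeta_{a1}\otimes\dots\otimes\zeta_{a4}).$$
The map $\Omega$ is equivariant, all traces of $\Omega\mathbf x$ vanish, and $\langle\Omega\mathbf x,\Omega\mathbf z\rangle=B(\mathbf x,\mathbf z)$.

Put $\Lambda\mathbf x=\kappa x^\parallel+\Xi_n\mathbf x+\Omega\mathbf x$. The three terms lie in mutually orthogonal subspaces. So for every pair $\rho$ and every $C\in\mathcal D$,
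$$\operatorname{tr}_\rho\Lambda\mathbf x=\iota x_\rho,\qquad\langle\Lambda\mathbf x,\kappa C\rangle=\langle x_\emptyset,C\rangle,\qquad\langle\Lambda\mathbf x,\Lambda\mathbf z\rangle=\langle x_\emptyset,z_\emptyset\rangle. \tag{8}$$
Take $\Lambda\mathbf Q$ as the coefficient tensor of $\bullet\bullet\bullet\bullet$ in $\ell'$. It satisfies (L1), because $\Lambda$ is linear and equivariant.

A closed network of degree at most 8 that contains a kernel $x_\rho$ of degree 4 has the form $\langle x_\rho,C\rangle$. Here $C$ is a network of the same order as $x_\rho$ and of degree at most 4. Its value is preserved in each case:

* In order 0, use (7), (8) and Lemma 5.
* In order 2, both factors lie in $\mathcal F$ and are replaced by their images under the isometry $\iota$.
* In order 4, $C$ lies in $\mathcal D$ or is a permutation of $Q_\emptyset$, and (8) applies.

### Step 3: degrees 5 to 8

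Let $H_0$ be the space built so far. Every remaining closed network has the form $\langle x_\rho,C\rangle$, where $x_\rho$ has degree at least 5 and $C$ has degree at most 3.

Let $\mathcal C_m$ be the span of the networks of order $m$ and degree at most 3, with $\mathcal C_0=\mathbb R$. By Lemma 5(c), $C\mapsto C'$ is an equivariant isometry from $\mathcal C_m$ into $H_0^{\otimes m}$.

Given a family $\mathbf x$ of order $r\le8$, project each kernel orthogonally onto the appropriate $\mathcal C_m$ and apply this isometry. The result is a family $\tilde{\mathbf x}$ over $H_0$. It depends linearly and equivariantly on $\mathbf x$, and $\langle\tilde x_\rho,C'\rangle=\langle x_\rho,C\rangle$.

Let $H=H_0\oplus\mathbb R^4$, with new orthonormal vectors $\epsilon_1,\dots,\epsilon_4$. For $x\in H^{\otimes r}$, let $\Theta x$ be the family whose kernel at $\rho$ is the orthogonal projection of $\operatorname{tr}_\rho x$ onto tensors over $H_0$.

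The equivariant map $\Theta$ is onto. To see this, fix $\rho$ and a tensor $y$ over $H_0$. Place $\epsilon_i\otimes\epsilon_i$ in the $i$th pair of $\rho$, and $y$ in the other slots. The image under $\Theta$ has kernel $y$ at $\rho$, and it vanishes at $\rho'$ unless $\rho'\supseteq\rho$. Surjectivity follows by downward induction on $|\rho|$.

Averaging a right inverse over $\mathfrak S_r$ gives an equivariant right inverse $\Theta^-$. For each Brownian family of degree 5 to 8, put $x'=\Theta^-\tilde{\mathbf x}$. The relations (L1) are preserved, and
$$\langle\operatorname{tr}_\rho x',C'\rangle=\langle\tilde x_\rho,C'\rangle=\langle x_\rho,C\rangle .$$
This proves Proposition 4, and hence Theorem 3. ∎

## 4. The method and the proof of Theorem 1

Fix an explicit Runge–Kutta method of order 9 for ODEs, with $m$ stages. Explicit methods of every order exist [19, §II.9]. Let $\mathrm{RK}(F)$ denote one step of length 1 for $\dot y=F(y)$.

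With $(\gamma_1,\dots,\gamma_4)=(\frac45,-\frac15,\frac4{105},-\frac1{280})$, define
$$b_h(x)=b(x)-\frac1{2\sqrt h}\sum_{k=1}^M\sum_{i=1}^4\gamma_i\Big[g_k\big(x+i\sqrt h\,g_k(x)\big)-g_k\big(x-i\sqrt h\,g_k(x)\big)\Big].$$

**Method.** Take $N$, $t_a$ and $R$ from Theorem 3. In each step draw independent vectors $\xi_1,\dots,\xi_M\sim\mathcal N(0,R)$, and set
$$F_a=h\,t_a\,b_h+\sqrt h\sum_k\xi_{ka}\,g_k,\qquad Y_{n+1}=\mathrm{RK}(F_N)\circ\dots\circ\mathrm{RK}(F_1)(Y_n).$$

A step uses $Nm$ evaluations of $b$, $9Nm$ evaluations of each $g_k$, $NM$ standard Gaussians and $O(dM)$ arithmetic operations. This proves part 1 of Theorem 1.

The proof of part 2 follows the usual pattern [4, 9]. Put
$$r=2p+2,\qquad V_k=g_k,\qquad V_0=b-\tfrac12\sum_k(\nabla g_k)g_k\in C^{r-1}.$$
Viewing vector fields as derivations, the generator of (1) is $L=V_0+\frac12\sum_kV_k^2$. The central difference formula with weights $\gamma_i$ differentiates polynomials of degree at most 8 exactly. Taylor's theorem therefore gives $\|b_h-V_0\|_0\le Ch^p$.

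Let $\bar F_a$ be $F_a$ with $b_h$ replaced by $V_0$, and let $\varphi_a$ be its time-one flow. Put
$$\bar Y=\varphi_N\circ\dots\circ\varphi_1(x),\qquad \eta=\sqrt h\,\Big(1+\sum_{k,a}|\xi_{ka}|\Big).$$
Then $\|\bar F_a\|_{r-1}\le C\eta$.

**Replacing the Runge–Kutta steps by flows.** Since $r-1\le9$, the classical local error bound [19, §II.3] gives $|\mathrm{RK}(\bar F_a)-\varphi_a|\le C\eta^r$ when $\eta\le1$. The same bound holds for $\eta>1$, since both maps move points by at most $C\eta$.

Induction over the stages, using the Lipschitz constant of $\bar F_a$, gives
$$|\mathrm{RK}(F_a)-\mathrm{RK}(\bar F_a)|\le Ch^{p+1}(1+\eta)^m.$$
Each $\varphi_a$ is $e^{C\eta}$-Lipschitz, and $h^{p+1}\le\eta^r$. Since the $\xi_{ka}$ are Gaussian,
$$\mathbb E|Y_1-\bar Y|\le C\,\mathbb E\big[\eta^re^{C\eta}\big]\le Ch^{p+1}. \tag{9}$$

**Expanding the flows.** For $u\in C^n$ with $1\le n\le r$, Taylor's formula along the flow gives
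$$u\circ\varphi_a=\sum_{i<n}\frac{\bar F_a^iu}{i!}+O(\eta^n\|u\|_n),\qquad\text{and}\qquad\|\bar F_a^iu\|_{n-i}\le C\eta^i\|u\|_n .$$
Apply this for $a=N,\dots,1$ in turn. We obtain
$$f(\bar Y)=\sum_{i_1+\dots+i_N<r}\frac{\bar F_1^{i_1}\cdots\bar F_N^{i_N}f(x)}{i_1!\cdots i_N!}+O(\eta^r\|f\|_r).$$
Expand the sum into words in $V_0,\dots,V_M$. A word of degree $n$ carries the factor $h^{n/2}$, so words of degree at least $r$ contribute $O(h^{p+1}\|f\|_r)$ in expectation. Theorem 3 applies to all other words, and gives
$$\mathbb Ef(\bar Y)=\sum_{i=0}^p\frac{h^i}{i!}L^if(x)+O(h^{p+1}\|f\|_r).$$
By Dynkin's formula, $\mathcal P_hf(x)$ has the same expansion. All bounds are uniform in $x$. Together with (9), this proves the one-step estimate.

**The global estimate.** For $C^r$ coefficients, differentiating the solution in its initial value gives the standard bound $\sup_{t\le T}\|\mathcal P_t\|_{r\to r}<\infty$. See [1, App. B], where the argument does not use the form of the $g_k$. Also $\|P_h\|_{0\to0}\le1$. The identity
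$$P_h^n-\mathcal P_{nh}=\sum_{i=1}^nP_h^{i-1}(P_h-\mathcal P_h)\mathcal P_{(n-i)h}$$
now gives the global bound. ∎

## 5. Proof of Theorem 2

The idea is that an order-five method must reproduce certain identities of the integration operator on $L^2[0,1]$. A bounded number of drift evaluations would force matrices of bounded size to satisfy them, which is impossible.

**The test equation.** Let $\bar X=(w,v,z,T)$, with $w\in\mathbb R^M$, $v,T\in(\mathbb R^M)^{\otimes2}$ and $z\in(\mathbb R^M)^{\otimes3}$. Let it start at 0 and solve the Itô system
$$dw=M^{-1/2}dW,\qquad dv=w\otimes dw,\qquad dz=v\otimes dw,\qquad dT=w\otimes w\,dt.$$
Give $w,v,z,T$ the weights $1,2,3,4$. Define
$$z^w_{ik}=\sum_jz_{ijk}w_j,\qquad\Delta_{ijk}=\sum_l\big(v_{jl}z_{ilk}-(z_{ijl}+z_{jil})v_{lk}\big),$$
$$\Phi=(|w|^2-1)^2+|v+v^{\mathsf T}-w\otimes w|^2+|T-vv^{\mathsf T}|^2+|z^w-v^2|^2+|\Delta|^2 .$$
Then $\Psi=M\Phi+|v|^2+|z|^2$ is a nonnegative polynomial of weighted degree at most 10.

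**Lemma 7.** We have $\mathbb E\Psi(\bar X_1)\le C_0$, with $C_0$ independent of $M$.

*Proof.* Expanding the squares writes $\Phi$ as a fixed linear combination of closed networks in $w,v,z,T$. A network with $n$ contractions equals $M^{-n}$ times a sum over $M^n$ labellings. Each summand is a product of iterated Brownian integrals, and its expectation is bounded independently of $M$.

All but a fraction $O(1/M)$ of the labellings use distinct labels. For these, the diagram formula shows that the expectation is the same network evaluated on the $L^2$ kernels
$$w=1,\qquad v=1_{s<t},\qquad z=1_{s<t<u},\qquad T=1-\max(s,t).$$
All five squares in $\Phi$ vanish on these kernels. The first three are immediate. For the fourth, $z^w$ and $v^2$ both equal $(u-s)_+$. For the fifth, both terms of $\Delta$ equal $(u-\max(s,t))_+$.

Hence $\mathbb E\Phi(\bar X_1)=O(1/M)$. The same count gives $\mathbb E(|v|^2+|z|^2)=O(1)$. ∎

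Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Multiply all coefficients of the system by $\chi$, and call the solution $X$. Suppose, for a contradiction, that for every $M$ some span method with at most $s$ drift evaluations on average satisfies (2).

**Extracting a point of low rank.** Fix $M$. Let $\delta_h$ divide each coordinate of weight $n$ by $h^{n/2}$. Then $\delta_h\bar X_h$ has the law of $\bar X_1$. Also $X_h=\bar X_h$ outside an event whose probability is $O(h^k)$ for every $k$.

The function $\chi\cdot(\Psi\circ\delta_h)$ is a linear combination of fixed $C_c^\infty$ functions, with coefficients $O(h^{-5})$. So (2) and Lemma 7 give, as $h\to0$,
$$\mathbb E\big[\chi(Y_1)\Psi(\delta_hY_1)\big]\le C_0+o(1),\qquad\mathbb E\chi(Y_1)\to1 .$$

The $T$-component of every $g_k$ is zero, and the $T$-component of every value of $b$ has rank at most one. By Markov's inequality, the $T$-component of $Y_1$ has rank at most $2s$ with probability at least $\frac12$. Since $\Psi\ge0$, there is therefore a deterministic point $(w,v,z,T)$ with
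$$\operatorname{rank}T\le2s,\qquad\Psi(w,v,z,T)\le2C_0+1 .$$
Choose one such point for each $M$, and let $M\to\infty$. Then $\Phi\to0$, while $|w|$, $|v|$ and $|z|$ stay bounded.

**The high traces of $v$ tend to zero.** Put $a_{jk}=\sum_iw_iz_{ijk}$. Contracting the first slot of $\Delta$ with $w$ gives $va-av-z^wv$. Hence $|va-av-v^3|\to0$.

We now use the trace argument familiar from Jacobson's lemma. For $n\ge1$ we have $\operatorname{tr}\big(v^n(va-av)\big)=0$. By Cauchy–Schwarz,
$$\operatorname{tr}v^n\to0\qquad\text{for every }n\ge4. \tag{10}$$

**The matrix $v$ is close to one of bounded rank.** For large $M$, let $\Pi$ be the orthogonal projection onto a subspace of dimension $2s+1$ that contains $w$ and the range of $T$. In operator norm,
$$\|(1-\Pi)v\|^2=\|(1-\Pi)(vv^{\mathsf T}-T)(1-\Pi)\|\to0,$$
and consequently
$$v(1-\Pi)=(v+v^{\mathsf T}-w\otimes w)(1-\Pi)-\big((1-\Pi)v\big)^{\mathsf T}\to0 .$$
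Thus $u=\Pi v\Pi$ satisfies $\|v-u\|\to0$.

For $n\ge3$ we have $|\operatorname{tr}v^n-\operatorname{tr}u^n|\le n\|v-u\|\,|v|^{n-1}$. So (10) also holds for $u$. Since $\Pi$ has fixed rank,
$$2\operatorname{tr}u=\operatorname{tr}\big(\Pi(v+v^{\mathsf T})\Pi\big)=|w|^2+o(1)\to1 .$$

**The contradiction.** In an orthonormal basis of the range of $\Pi$, the matrices $u$ are bounded and have size $2s+1$. Along a subsequence they converge to a matrix $u_\infty$ with
$$\operatorname{tr}u_\infty=\tfrac12,\qquad\operatorname{tr}u_\infty^n=0\quad\text{for all }n\ge4 .$$
By the Vandermonde determinant, the second condition forces every eigenvalue of $u_\infty$ to be zero. This contradicts the first. ∎

**Corollary 8.** The degree 9 in Theorem 3 cannot be raised.

*Proof.* If (3) held through degree 10 for all $M$, parity would extend it through degree 11. Repeat Section 4 with an ODE method of order 11 and a difference formula of order 10. This would give a span method of weak order five with a fixed number of drift evaluations, contrary to Theorem 2. ∎
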